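# SHARP BOUNDS FOR NODAL SETS OF NEUMANN EIGENFUNCTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Burdzy's theorem on the location of Neumann nodal lines. In convex domains of any dimension, we replace its coupling hypothesis by a sharp lower bound for the volume of a nodal domain, valid for every eigenfunction. In obtuse triangles, we obtain the optimal constant in his estimate and prove his conjecture that the nodal line does not cross the altitude.

## 1. Introduction

Much of the interest in the nodal line of the second Neumann eigenfunction comes from Rauch's "hot spots" conjecture. That conjecture holds in triangles (Judge and Mondal (2020)) and fails in some convex sets of high dimension (de Dios Pont (2024)). A proof for smooth simply connected planar domains is given in the preprint OpenAI (2026). Less is known about where the eigenfunction vanishes. Leaving aside symmetric and explicitly solvable domains, the results closest to ours are these.

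(a) Jerison (2000) and Zheng (2013) locate the nodal set in long and thin convex domains.

(b) Burdzy (2002), see also Atar and Burdzy (2002), assumes that the mirror of a coupling of reflecting Brownian motions stays in a closed set $A$. He deduces that the closure of the nodal domain containing the starting point meets $A$. For a triangle $C_1C_2C_3$ with an obtuse angle at $C_3$, this gives *one* nodal point at distance at least $\frac12 d(C_i,C_3)$ from $C_i$, $i=1,2$. He observes that $\frac12$ cannot be raised beyond $j_{0,1}/j_{1,1}=0.6276\ldots$, where $j_{\nu,i}$ is the $i$-th positive zero of the Bessel function $J_\nu$. He also conjectures that the nodal line lies in the larger of the two triangles cut off by the altitude from $C_3$.

(c) Atar and Burdzy (2008) determine the sign of the eigenfunction on two subregions, for a class of smooth convex planar domains.

(d) Chen, Gui and Yao (2023) prove that in a scalene triangle the nodal line joins the two longest sides. This had been conjectured by Nigam, Siudeja and Young (2015), who note that the altitude conjecture is stronger for obtuse triangles.

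We prove three theorems. Theorem 1 shows that the hypothesis in (b) confines an entire nodal set to $A$. It contains Burdzy's theorem and holds in all dimensions.

Theorem 2, our main result, needs no coupling. In a bounded convex domain $D\subset\mathbf R^n$, every nodal domain $B$ of a $(k+1)$-st eigenfunction satisfies
$$|B|\ \ge\ \big(j_{n/2-1,1}/j_{n/2,k}\big)^n\,|D| .$$
The constant is attained for all $n\ge2$ and $k\ge1$, and we find all extremal domains. For the second eigenfunction it equals $0.3938\ldots$ in the plane and exceeds $e^{-2}$ in every dimension. Thus the nodal set obeys an analogue of the inequality of Grünbaum (1960) for hyperplanes through the centroid. We know of no earlier sharp bound of this kind.

Theorem 3 concerns obtuse triangles. It replaces $\frac12$ by the optimal constant $j_{0,1}/j_{1,1}$, applies to *all* nodal points, and proves the altitude conjecture.

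## 2. Mirror couplings and nodal sets

Let $D\subset\mathbf R^n$, $n\ge2$, be a bounded Lipschitz domain. Let $0=\mu_1<\mu_2\le\dots$ be its Neumann eigenvalues and $u_1,u_2,\dots$ orthonormal eigenfunctions. They are real analytic in $D$ and continuous on $\overline D$. The nodal set of an eigenfunction is its zero set in $D$, and the components of the complement are its nodal domains.

Write $\mathcal R(w)=\int_D|\nabla w|^2/\int_Dw^2$. If $B$ is a nodal domain of an eigenfunction $u$ with eigenvalue $\mu$, then $u\mathbf 1_B\in H^1(D)$ and $\mathcal R(u\mathbf 1_B)=\mu$. We will often use the following consequence of the min-max principle.

**(∗)** If $w_0,\dots,w_k\in H^1(D)$ are non-zero, $w_iw_j=0$ for $i\ne j$, and $\mathcal R(w_i)\le\Lambda$ for all $i$, then $\mu_{k+1}\le\Lambda$. If $k=1$ and one of the two quotients is less than $\Lambda$, then $\mu_2<\Lambda$.

For the last assertion, take a combination of $|w_0|$ and $|w_1|$ with mean zero.

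Let $X$ and $Y$ be reflecting Brownian motions in $\overline D$ starting from distinct points $x,y\in D$. Suppose that they agree from the time $\zeta=\inf\{t:X_t=Y_t\}$ on. For $t<\zeta$, the mirror $K_t$ is the hyperplane of symmetry of $X_t$ and $Y_t$. The mirror coupling is the main example of such a pair.

Let $\mu\ge\mu_2$ be the least eigenvalue having an eigenfunction with different values at $x$ and $y$. It exists because the laws of $X_t$ and $Y_t$ differ for small $t$. Put
$$\psi=\sum_{i:\ \mu_i=\mu}\big(u_i(x)-u_i(y)\big)u_i .$$

**Theorem 1.** *Suppose that $A\subset\overline D$ is closed and that, a.s., $K_t\cap D\subset A$ for all $t<\zeta$.*

*(i) The nodal set of $\psi$ is contained in $A$. In particular, if $\mu_2$ is simple and $u_2(x)\ne u_2(y)$, then the whole nodal set of $u_2$ lies in $A$.*

*(ii) The closure of every nodal domain of every second eigenfunction meets $A$.*

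The proof of (i) is close in spirit to Proposition 4.2 of Atar and Burdzy (2008) and to the heat kernel comparison of Pascu (2011).

**Proof.** (i) Let $D_x$ be the open set of points of $D\setminus A$ closer to $x$ than to $y$, and define $D_y$ symmetrically. These two sets cover $D\setminus A$. For $z\in D_x$, the continuous function $|Y_t-z|-|X_t-z|$ has no zero before $\zeta$, so it stays positive. Hence $Y$ does not visit $D_x$ before $\zeta$, and $P(Y_t\in S)\le P(X_t\in S)$ for Borel sets $S\subset D_x$. In terms of the transition density,
$$0\le p_t(x,z)-p_t(y,z)=e^{-\mu t/2}\big(\psi(z)+o(1)\big),\qquad z\in D_x,\quad t\to\infty .$$
So $\psi$ is non-negative and superharmonic in $D_x$. It vanishes on no open set, hence $\psi>0$ in $D_x$. Likewise $\psi<0$ in $D_y$.

(ii) Let $B$ be a nodal domain of a second eigenfunction $u$, and suppose that $\overline B\cap A=\emptyset$. By (i), after a change of sign, $\psi>0$ on the connected set $\overline B\cap D$. Test the equation for $\psi$ with $u^2\mathbf 1_B/(\psi_++\varepsilon)$ to get
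$$\int_B\Big|\nabla u-\frac{u\nabla\psi}{\psi+\varepsilon}\Big|^2=\mu_2\int_Bu^2-\mu\int_B\frac{\psi u^2}{\psi+\varepsilon}.$$
Let $\varepsilon\to0$. Since $\mu\ge\mu_2$, Fatou's lemma shows that $u/\psi$ is a non-zero constant in $B$. This is impossible, because $u=0<\psi$ on the non-empty set $\partial B\cap D$. ∎

The condition $u_2(x)\ne u_2(y)$ cannot be dropped, as a mirror on the long axis of a rectangle shows.

## 3. Convex domains

For real $N>1$, let $\phi_N$ solve
$$\phi_N''+\frac{N-1}t\phi_N'+\phi_N=0,\qquad \phi_N(0)=1,\quad\phi_N'(0)=0 .$$
It is a multiple of $t^{1-N/2}J_{N/2-1}(t)$. Let $z=z_N$ be its first positive zero, which is continuous in $N$. The facts about Bessel functions that we use are in Watson (1944). The product formula gives $-\phi_N'/(t\phi_N)=\sum_i2/(j_{N/2-1,i}^2-t^2)$, and so
$$t\phi_N(t)/|\phi_N'(t)|\ \text{ decreases from $N$ to $0$ on }(0,z].\tag{1}$$

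Let $\phi=\phi_n$ and $a_0=z_n$. Let $a_k=j_{n/2,k}$, $k\ge1$, be the positive zeros of $\phi'$, and put $\kappa_k=a_0/a_k$. For measurable $U\subset D$ define
$$\lambda(U)=\inf\{\mathcal R(w):\ 0\ne w\in H^1(D),\ w=0\text{ a.e. in }D\setminus U\}.$$
The infimum is attained when it is finite. A *sector* is the intersection of a ball with an open convex cone whose vertex is the center of the ball.

**Theorem 2.** *Let $D\subset\mathbf R^n$ be a bounded convex domain and let $k\ge1$.*

*(i) Every nodal domain $B$ of every eigenfunction with eigenvalue $\mu_{k+1}$ satisfies $|B|\ge\kappa_k^n|D|$.*

*(ii) More generally, if $0<|U|\le\kappa_k^n|D|$ then*
$$\lambda(U)\ge\kappa_k^2\big(|D|/|U|\big)^{2/n}\mu_{k+1}.$$

*(iii) Equality holds for some $B$ in (i), or for some $U$ in (ii), if and only if $D$ is a sector whose radius $R$ satisfies $\mu_{k+1}=a_k^2/R^2$. This is the case for every sector over a sufficiently small spherical cap.*

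In a sector, the proof would use functions of the distance from the vertex. Lemma 2 constructs a substitute for this distance in any convex domain. It rests on the next lemma, which adapts the gradient comparison of Kröger (1992) and Bakry and Qian (2000) to a semilinear equation.

**Lemma 1.** *Let $D$ be smooth and convex and let $N>n$. Let $q$ be smooth and Lipschitz on $\mathbf R$, with $q(s)=s$ for $s\ge0$ and $q<0$ on $(-1,0)$. Suppose that $f\in C^\infty(\overline D)$ solves $\Delta f+q(f)=0$ with Neumann boundary conditions, and that $-1<m:=\min f<0<\max f$. Then there is a solution of*
$$v''+\frac{N-1}tv'+q(v)=0,\qquad v'(0)=0,\tag{2}$$
*on an interval $[0,b]$, such that $v(0)>\max f$, $v'<0$ on $(0,b]$, $v(b)=m$, $|v'(b)|\le1+m$, and $g=v^{-1}\circ f$ satisfies $|\nabla g|<1$ on $\overline D$.*

**Proof.** Let $v_\alpha$ solve (2) with $v_\alpha(0)=\alpha>0$. It equals $\alpha\phi_N$ on $[0,z]$ and depends continuously on $\alpha$. Call $\alpha$ *admissible* if

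- $\alpha>\max f$;
- $v_\alpha$ reaches $m$ at a time $b_\alpha$, and $v_\alpha'<0$ on $(0,b_\alpha]$;
- $|\nabla(v_\alpha^{-1}\circ f)|<1$ on $\overline D$.

The admissible numbers form an open set. It contains all large $\alpha$. Indeed, $(t^{N-1}v_\alpha')'$ is bounded independently of $\alpha$ on $[z,z+1]$ as long as $v_\alpha\ge m$. So for large $\alpha$, the function $v_\alpha$ crosses $[m,\max f]$ with speed at least $c\alpha$, where $c>0$ is fixed.

Let $\alpha_*\ge\max f$ be the largest inadmissible number, and write $v=v_{\alpha_*}$ for the moment. Let $b>z$ be the first positive time at which $v'=0$ or $v=m$. It is finite, for otherwise $(t^{N-1}v')'\ge ct^{N-1}$ for large $t$, and $v'$ becomes positive. If $v(b)>m$, then $v'(b)=0$ and $v''(b)>0$. Then $v_\alpha$ turns back before reaching $m$ for all $\alpha$ near $\alpha_*$, which is impossible. So $v(b)=m$.

Put $g=v^{-1}\circ f$. The set $\{f>m\}$ is dense because $q(m)\ne0$. On this set, $g$ is the limit of the 1-Lipschitz functions $v_\alpha^{-1}\circ f$ as $\alpha\downarrow\alpha_*$. Thus $g$ is 1-Lipschitz on $\overline D$.

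Suppose that $\alpha_*=\max f=f(x_0)$. Then $\nabla f(x_0)=0$, even if $x_0\in\partial D$. Also $g(x)\le|x-x_0|$, so $f(x)\ge\alpha_*\phi_N(|x-x_0|)$ near $x_0$. Hence $\partial_e^2f(x_0)\ge-\alpha_*/N$ for all unit vectors $e$ in an open half-space, and therefore for all unit vectors. This gives $-\alpha_*=\Delta f(x_0)\ge-n\alpha_*/N$, which is false. So $\alpha_*>\max f$.

Suppose next that $v'(b)<0$. Then $g$ is smooth and positive on $\overline D$. With $P=|\nabla g|^2$ and $\omega=q(v)/|v'|$, the equations for $f$ and $v$ give
$$\Delta g=\frac{N-1}gP+\omega(g)(1-P).\tag{3}$$
As $\alpha_*$ is inadmissible, $P$ attains its maximum value $1$ at some point $x_0$. On $\partial D$, convexity and the Neumann condition give $\partial_\nu P\le0$ for the outer normal $\nu$. Therefore $\nabla P(x_0)=0$, and consequently $\Delta P(x_0)\le0$, even if $x_0\in\partial D$.

At $x_0$ the Hessian of $g$ annihilates $\nabla g$, so $|\nabla^2g|^2\ge(\Delta g)^2/(n-1)$. Bochner's formula and (3) yield
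$$0\ge\tfrac12\Delta P=|\nabla^2g|^2+\nabla g\cdot\nabla\Delta g\ge\frac{(N-1)^2}{(n-1)g^2}-\frac{N-1}{g^2}>0 .$$
This contradiction proves that $v'(b)=0$.

Choose $t_0\in(z,b)$ with $|v'(t_0)|<1+m$. By (2), $|v_\alpha'|$ decreases on $[z,b_\alpha]$. For $\alpha$ slightly larger than $\alpha_*$ we have $b_\alpha>t_0$ and $|v_\alpha'(b_\alpha)|\le|v_\alpha'(t_0)|<1+m$. This $v_\alpha$ is the required solution. ∎

**Lemma 2.** *Let $D$ be bounded and convex, $|U|<|D|$ and $\lambda(U)=1$. There is a 1-Lipschitz function $g\ge0$ on $\overline D$ such that, with $V(t)=|\{g\le t\}|$,*

*(a) $V(a_0)\le|U|$;*

*(b) $V(t)/t^n$ is non-increasing on $[a_0,\infty)$;*

*(c) $\lambda(\{g\le t\})\le a_0^2/t^2$ for $t\ge a_0$.*

For the distance from a point, (b) is the Bishop–Gromov inequality and (c) is the comparison theorem of Cheng (1975). The difficulty is to have (a) as well. We use a smoothed version of the problem of minimizing volume for given $\lambda$; see Hüttl, Knopf and Laux (2022) for a related smoothing. The plan of growing sets from an extremal one is modeled on Gromov's proof of the Lévy–Gromov inequality.

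**Proof.** In Steps 1–3 we assume instead that $D$ is smooth and convex and that $\lambda(U)<1$. Fix $N>n$ and $\varepsilon>0$ with $(1+\varepsilon)|U|<|D|$. Fix $\delta\in(0,1/4)$ with $(1-2\delta)^{-2}<1+\varepsilon$. Let $M\ge\max(1,(N-1)/z)$ be a large parameter.

*Step 1. A solution with a small positive set.* Take a smooth $\theta:\mathbf R\to[0,1]$ equal to $1$ on $(-\infty,-\delta]$ and to $0$ on $[0,\infty)$. Put
$$q(s)=(1-\theta(s))s-M^2\theta(s)(1+s),\qquad H(s)=-2\int_{-1}^sq .$$
Then $q$ is as in Lemma 1. The function $H$ increases on $[-1,0]$ and $H(0)\le M^2$. Moreover, $H(s)=M^2(1+s)^2$ for $s\le-\delta$, and $H(s)=H(0)-s^2$ for $s\ge0$.

Consider the $C^1$ functional $I(f)=\int_D(|\nabla f|^2+H(f))$ on $H^1(D)$. We have $I(-1)=0$, and $H(-1+y)\ge M^2y^2-C|y|^p$ for any fixed $p>2$. By the Sobolev inequality, $I$ has a positive lower bound on a small sphere around $-1$.

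Choose $\ell<1$ and $w\ge0$ vanishing off $U$, with $\int w^2=1$ and $\int|\nabla w|^2<\ell$. Let $C_0=\ell/(1-\ell)$. For $y\ge0$,
$$H(-1+y)\le M^2-(y-1)_+^2\le M^2+C_0-\ell y^2 .$$
Since $H(-1)=0$, it follows that $I(-1+tw)\le(M^2+C_0)|U|-ct^2$ for $t\ge0$, with $c>0$.

The Palais–Smale condition holds. Suppose that $I'(f_j)\to0$ and $\|f_j\|_{H^1}\to\infty$. We have $q(s)=s_++M^2s_-+O(1)$, where $s_\pm=\max(\pm s,0)$. By Rellich's theorem, a subsequence of $f_j/\|f_j\|_{H^1}$ converges in $L^2$, and then in $H^1$, to a non-zero Neumann solution of $-\Delta F=F_++M^2F_-$. Integrating this equation gives $F=0$, a contradiction. So Palais–Smale sequences are bounded, and Rellich's theorem gives convergent subsequences.

The mountain pass theorem of Ambrosetti and Rabinowitz (1973) now yields a critical point $f$ with
$$0<I(f)\le(M^2+C_0)|U| .$$
It is a Neumann solution of $\Delta f+q(f)=0$, smooth on $\overline D$ by elliptic regularity. Testing with $(f+1)_-$ shows that $f\ge-1$. The strong maximum principle and Hopf's lemma then give $\min f>-1$. Testing with $f_+$ gives $\int|\nabla f_+|^2=\int f_+^2$, so
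$$I(f)\ge\int_DH(\min(f,0))\ge M^2(1-2\delta)^2\,|\{f\ge-2\delta\}| .$$
For large $M$ we obtain
$$|\{f\ge-2\delta\}|\le(1+\varepsilon)|U|<|D| .\tag{4}$$
Hence $\min f<-2\delta$. Since $\int q(f)=0$, we also have $\max f>0$.

*Step 2. The profile.* Take $v$ and $g$ from Lemma 1, and define $P$, $\omega$ and $V$ as before. Then (3) holds and $P<1$. Let $t_1=v^{-1}(-\delta)$. The function $v'^2-H(v)$ is non-increasing by (2), so
$$v'(t_1)^2\ge H(-\delta)-H(-2\delta)\ge M^2\delta^2 .$$
As $|v'|$ decreases on $[z,b]$, this and (4) give
$$z<t_1\le z+1/M,\qquad V(t_1)\le(1+\varepsilon)|U| .\tag{5}$$

On $[t_1,b]$, the function $\rho=|v'|/(1+v)$ satisfies $\rho'=\rho^2-\frac{N-1}t\rho-M^2$. Thus $\rho'>0$ wherever $\rho\ge2M$. Since $\rho(b)\le1$, we must have $\rho<2M$ on $[t_1,b]$. On this interval $\omega=-M^2/\rho$. Therefore
$$\omega=\phi_N/|\phi_N'|\ \text{ on }(0,z],\qquad\omega\le0\ \text{ on }[z,b],\qquad\omega\le-M/2\ \text{ on }[t_1,b].\tag{6}$$

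*Step 3. Comparison inequalities.* For a continuous, piecewise smooth function $\chi(\tau)$, put $L\chi=\chi'+\frac{N-1}\tau\chi$, using left derivatives at corners. By (3),
$$\operatorname{div}(\chi(g)\nabla g)=P\,L\chi(g)+(1-P)(\omega\chi)(g)\le L\chi(g)\tag{7}$$
almost everywhere on the set where $(\omega\chi)(g)\le L\chi(g)$.

Let $t_1\le s<t$. Define
$$\chi(\tau)=\tau^{1-N}\Big(\frac{2t^{N-1}}M+\frac{(t^N-\tau^N)_+}N\Big)\quad\text{for }\tau\ge s,$$
and $\chi(\tau)=\chi(s)\tau/s$ for $\tau\le s$. Then $L\chi=N\chi/\tau$ on $(0,s]$. On $(s,t]$ we have $L\chi=-1$ and $\chi\ge2/M$. Beyond $t$ we have $L\chi=0$. By (1) and (6), $\omega\chi\le L\chi$ on all of $(0,b]$. The left side of (7) has integral zero, by the Neumann condition. Hence
$$V(t)\le\Big(\frac ts\Big)^N\Big(1+\frac{2N}{Mt}\Big)V(s).\tag{8}$$

Next let $0<\gamma<1$ and take $\chi(\tau)=-\gamma\phi_N'(\gamma\tau)$, so that $L\chi=\gamma^2\phi_N(\gamma\tau)$. By (1) and (6), $\omega\chi\le L\chi$ for $\tau\le z/\gamma$. So $-\Delta[\phi_N(\gamma g)]\le\gamma^2\phi_N(\gamma g)$ on $\{\gamma g\le z\}$. Multiplying by $w_\gamma=\phi_N(\min(\gamma g,z))$ and integrating, we get
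$$\int_D|\nabla w_\gamma|^2\le\gamma^2\int_Dw_\gamma^2 .\tag{9}$$

*Step 4. The limit.* Return to the hypotheses of the lemma, and assume that $0\in D$. Choose smooth convex domains $D_j$ with $D\subset D_j\subset(1+1/j)D$. Take them so close to $(1+1/j)D$ that $U_j=D_j\cap(1+1/j)U$ satisfies $\lambda(U_j)<1$ relative to $D_j$. For large $j$, apply Steps 1–3 to $D_j$ and $U_j$, with $N=n+1/j$, $\varepsilon=1/j$ and $M\ge j$.

The resulting functions $g_j$ are 1-Lipschitz, $0<\min g_j<z_N$, and both $z_N$ and $t_1$ tend to $a_0$. A subsequence converges uniformly on $\overline D$ to a 1-Lipschitz function $g\ge0$ with $\min g\le a_0$. For $\eta>0$ and large $j$,
$$V(t)\le V_j(t+\eta)\le V(t+2\eta)+|D_j\setminus D| .$$
Since $V$ is right-continuous, (8) gives (b). Taking $s=t_1$ in (8) and using (5) gives (a).

For $t>a_0$, take $\gamma=a_0/t$. By weak lower semicontinuity, (9) holds for $\phi(\min(\gamma g,a_0))$. This function is non-zero and vanishes off $\{g\le t\}$, which proves (c) for $t>a_0$. For $t=a_0$, normalize these functions in $L^2$, let $t\downarrow a_0$, and use Rellich's theorem. ∎

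**Proof of Theorem 2.** Part (i) follows from (ii), since $\lambda(B)\le\mu_{k+1}$.

(ii) We may assume that $\lambda(U)<\infty$ and, by scaling, that $\lambda(U)=1$. Take $g$ from Lemma 2. The function $V$ is non-decreasing, so by (b) it is continuous on $[a_0,\infty)$. By (a) there is $r\ge a_0$ with $V(r)=\kappa_k^n|D|$. Put $R=r/\kappa_k$ and $\gamma=a_0/r=a_k/R$. By (a) and (b), $V(r)\le(r/a_0)^n|U|$, that is,
$$\gamma^2\le\kappa_k^{-2}\big(|U|/|D|\big)^{2/n}.$$
It remains to show that $\mu_{k+1}\le\gamma^2$.

Let $G(t)=r\,\big(V(\max(t,r))/V(r)\big)^{1/n}$. This function is non-decreasing, and on $[r,\infty)$ the ratio $G(t)/t$ is non-increasing and at most $1$. So $G$ is 1-Lipschitz, and so is $h=G\circ g$. The function $h$ has values in $[r,R]$, and by the continuity of $V$,
$$|\{h\le t\}|=(t/R)^n|D|,\qquad r\le t\le R.\tag{10}$$

Let $\psi(t)=\phi(\gamma t)$. Denote its zeros in $(0,R)$ by $r=r_1<\dots<r_k$, and put $r_{k+1}=R$. For $1\le i\le k$, the function $w_i=\psi(h)\mathbf 1_{\{r_i\le h\le r_{i+1}\}}$ is Lipschitz. The product $\psi\psi'$ vanishes at every $r_i$. So (10) and an integration by parts give
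$$\int_D|\nabla w_i|^2\le\frac{n|D|}{R^n}\int_{r_i}^{r_{i+1}}\psi'(t)^2t^{n-1}dt=\gamma^2\int_Dw_i^2 .\tag{11}$$
By (c) there is $w_0$ vanishing off $\{g\le r\}$ with $\mathcal R(w_0)\le\gamma^2$. Now (∗) gives $\mu_{k+1}\le\gamma^2$.

(iii) Equality in (i) implies equality in (ii), and the latter forces $\mu_{k+1}=\gamma^2$. Take a non-zero $u=\sum c_iw_i$ orthogonal to $u_1,\dots,u_k$. It is an eigenfunction with eigenvalue $\gamma^2$. It cannot vanish on the non-empty open set $O=D\cap\{r_k<h<R\}$, so $c_k\ne0$, and equality holds in (11) for $i=k$.

Since $\psi'\ne0$ on $(r_k,R)$, the function $h$ is smooth in $O$, with $|\nabla h|=1$ and $\Delta h=(n-1)/h$. Then $F=h^2/2$ satisfies $\Delta F=n$ and $|\nabla F|^2=2F$. Bochner's formula gives $|\nabla^2F|^2=n$, so $\nabla^2F$ is the identity matrix. Thus $h=|x-x_0|$ on some ball in $O$, for some $x_0\in\mathbf R^n$. By analyticity, $u=c_k\psi(|x-x_0|)$ throughout $D$.

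Let $\Gamma$ be the set of $x\in\partial D\setminus\{x_0\}$ such that the line through $x_0$ and $x$ meets $D$. It is relatively open, and $(x-x_0)\cdot\nu\ne0$ for every normal $\nu$ at $x\in\Gamma$. The Neumann condition gives $\psi'(|x-x_0|)=0$ on $\Gamma$. So $\Gamma$ is locally a piece of a sphere centered at $x_0$, and by convexity $D$ lies on its inner side. Hence no ray from $x_0$ enters $D$ at a point other than $x_0$. The exit distance is locally constant on the connected set of directions of rays meeting $D$.

It follows that $D$ is a sector of radius $a_i/\gamma$ for some $i$. This radius exceeds $r_k$, so $i\ge k$. The sector has $i$ radial eigenvalues below $\gamma^2=\mu_{k+1}$, counting $0$, so $i\le k$. The radius is therefore $R$.

Conversely, in a sector with vertex $x_0$ and $\mu_{k+1}=a_k^2/R^2$, the innermost nodal domain of $\phi(a_k|x-x_0|/R)$ gives equality in (i) and (ii). Finally, let $\sigma$ be the first positive Neumann eigenvalue of a cap on the unit sphere. In the sector over this cap, functions orthogonal to all radial functions have Rayleigh quotient at least $\sigma/R^2$. For small caps $\sigma>a_k^2$, and then $\mu_{k+1}=a_k^2/R^2$. ∎

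The fraction $\kappa_1^n$ is $0.3938\ldots$ for $n=2$ and $0.3417\ldots$ for $n=3$. The numbers $a_0^2$ and $a_1^2$ are the first two Dirichlet eigenvalues of the unit ball. Their ratio is at most $1+4/n$ by the Payne–Pólya–Weinberger inequality (Thompson (1969)), so $\kappa_1^n>e^{-2}$. The expansion $j_{\nu,1}=\nu+c\nu^{1/3}+O(\nu^{-1/3})$ gives $\kappa_1^n\to e^{-2}$. Thus $e^{-2}$ is the best constant independent of the dimension.

**Example.** Let $D$ be convex, and suppose that a component of $D\setminus A$ has volume less than $\kappa_1^n|D|$. Then it contains no nodal domain of a second eigenfunction. This is the conclusion of Burdzy's theorem, with no assumption on mirrors. For instance, if $D$ is any triangle or simplex and $C$ is a vertex, then neither nodal domain fits in $C+\kappa_1(D-C)$, by (i) and (iii).

## 4. Obtuse triangles

Now $n=2$, so $a_0=2.4048\ldots$, $a_1=3.8317\ldots$ and $\kappa:=\kappa_1=0.6276\ldots$. Let $D$ be a triangle $C_1C_2C_3$ with an obtuse angle at $C_3$. Write $L=d(C_1,C_3)$, $l=d(C_2,C_3)$ and $c=d(C_1,C_2)$, and assume that $l\le L$. Let $u$ be a second eigenfunction and let $Z$ be the closure of its nodal set.

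**Theorem 3.** *(i) $\kappa L<d(C_1,Z)\le\kappa c$.*

*(ii) $\kappa l<d(C_2,Z)$.*

*(iii) If $l<L$, then $Z$ does not meet the closure of the smaller of the two triangles into which the altitude from $C_3$ divides $D$.*

Since $L/c$ can be arbitrarily close to $1$, the constant $\kappa$ is optimal in both bounds of (i). Part (iii) proves Conjecture 1 of Burdzy (2002).

Let $\alpha\le\beta$ be the angles at $C_1$ and $C_2$. Since $D$ is convex, $u\in H^2(D)$. We will use the following known results.

**(G)** The eigenvalue $\mu_2$ is simple and, after a change of sign, $-\nabla u$ is everywhere a non-negative combination of $C_3-C_1$ and $C_2-C_3$. In a non-square rhombus whose long diagonal is horizontal, the second eigenvalue is also simple, and has an eigenfunction $f$ with $\partial_xf\ge|\partial_yf|$. See Bañuelos and Burdzy (1999), Section 3, and Atar and Burdzy (2004).

**(E)** If $l<L$, then $u$ is non-zero at the vertices and $Z$ joins interior points of the two longest sides (Chen, Gui and Yao (2023), Theorem 1.2). With (G), this gives $u(C_3)<0$.

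**(S)** We have $\mu_2c^2\ge a_1^2$ (Laugesen and Siudeja (2010)). Also, $\mu_2$ is less than the first Dirichlet eigenvalue of $D$ (Pólya (1952)).

Rotational derivatives are used below as in Judge and Mondal (2020). In (iii) we add $u$ to its mirror image, as Chen, Gui and Yao (2023) do for an angle bisector, and we count nodal domains in the manner of Miyamoto (2009).

**Proof.** Scale $D$ so that $\mu_2=1$. By (G) and $\alpha+\beta<\pi/2$, the function $u$ is non-increasing along rays from $C_1$ and non-decreasing along rays from $C_2$. Normalize it by $u(C_1)=1$. Let $(r,\theta)$ be polar coordinates at $C_1$, with $0<\theta<\alpha$ in $D$ and $\theta=0$ on $\overline{C_1C_2}$.

(i) We first note that
$$\text{if }u\ge0\text{ in }D\cap\{r<s\},\text{ then }s\le a_0.\tag{12}$$
Indeed, integration by parts along each ray shows that $w=J_0(a_0\min(r/s,1))$ has $\mathcal R(w)\le a_0^2/s^2$. If $s>a_0$, then (∗) applied to $w$ and $u_-$ gives $\mu_2<1$. By (12) and (S), $d(C_1,Z)\le a_0\le\kappa c$.

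For the lower bound, apply Theorem 2 (ii) with $k=1$ to $U=D\cap\{r<\varepsilon\}$. Here $\lambda(U)\le a_0^2/\varepsilon^2$ and $|U|=\alpha\varepsilon^2/2$, so $|D|\le a_1^2\alpha/2$. As the triangle is obtuse, $|D|>\frac12L^2\tan\alpha$. Hence
$$L^2<a_1^2\,\alpha\cot\alpha<a_1^2 .\tag{13}$$

Let $m=\pi/\alpha>4$. The sector $\{r<L,\ 0<\theta<\alpha\}$ lies in $D$, and separation of variables there gives
$$u=J_0(r)+\sum_{i\ge1}c_iJ_{im}(r)\cos(im\theta).$$
The function $-\partial_ru$ is non-negative and its mean over $\theta$ is $J_1(r)$. Its cosine coefficients are therefore at most $2J_1(r)$ in absolute value. Let $r\uparrow L$, and note that $J_{im}'(L)>0$ because $L<4<im$. We obtain
$$u(\kappa L,\theta)\ge J_0(\kappa L)-2J_1(L)\sum_{i\ge1}\frac{J_{im}(\kappa L)}{J_{im}'(L)} .\tag{14}$$
It suffices to show that the right side is positive, since $u$ is non-increasing in $r$.

We have $j_{0,i}\ge\kappa j_{1,i}$ for all $i$. For $i\ge2$ this follows from $j_{0,i}>(i-\frac14)\pi$ and $j_{1,i}<(i+\frac14)\pi$. Also $\sum j_{0,i}^{-2}=\frac14$ and $\sum j_{1,i}^{-2}=\frac18$. Since $(1-x)/(1-y)\ge e^{y-x}$ for $0\le x\le y<1$,
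$$\frac{LJ_0(\kappa L)}{2J_1(L)}=\prod_i\frac{1-\kappa^2L^2/j_{0,i}^2}{1-L^2/j_{1,i}^2}\ge e^{\sigma L^2},\qquad\sigma=\frac18-\frac{\kappa^2}4=0.0265\ldots\tag{15}$$

For $\nu\ge4$ and $r\le L$, put
$$\rho_\nu(r)=\nu-\frac{rJ_\nu'(r)}{J_\nu(r)}=\sum_i\frac{2r^2}{j_{\nu,i}^2-r^2}.$$
Bessel's equation gives $r\rho_\nu'=r^2-2\nu\rho_\nu+\rho_\nu^2$, and the series gives $r\rho_\nu'\ge2\rho_\nu$. By continuity from $\rho_\nu(0)=0$, we get $\rho_\nu(r)\le\nu+1-\sqrt{(\nu+1)^2-r^2}$.

Suppose that $m\ge m_0\ge4$ and $L^2\le S\le15$. Put $\rho=m_0+1-\sqrt{(m_0+1)^2-S}$. Then $\rho_\nu(r)\le\rho r^2/L^2$ for $\nu\ge m_0$. Integrating $J_\nu'/J_\nu$ over $[\kappa L,L]$ with $\nu=im$, we find
$$\frac{J_{im}(\kappa L)}{LJ_{im}'(L)}\le\frac{\kappa^{im_0}e^{\rho(1-\kappa^2)/2}}{i(m_0-\rho)} .$$
The function $te^{-\sigma t}$ increases on $[0,15]$. So by (15), the right side of (14) is positive provided that
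$$\Theta:=\frac{S\,e^{\rho(1-\kappa^2)/2-\sigma S}}{m_0-\rho}\,\log\frac1{1-\kappa^{m_0}}<1 .$$
Two cases cover all $m>4$. In each, $S$ comes from (13); in the second we use $\alpha\ge2\pi/9$.

| Range of $m$ | $m_0$ | $S$ | $\rho$ | $\Theta$ |
|---|---|---|---|---|
| $m\ge4.5$ | $4.5$ | $14.7$ | $1.556\ldots$ | $0.71\ldots$ |
| $4<m\le4.5$ | $4$ | $12.25$ | $1.429\ldots$ | $0.89\ldots$ |

This proves (i).

(ii) The function $\partial_\theta u\in H^1(D)$ solves $\Delta w+w=0$. It vanishes on the two sides meeting at $C_1$, and by (G) it is non-negative on the third side. Its negative part thus belongs to $H_0^1(D)$, and vanishes by (S). So $u$ is non-decreasing along arcs centered at $C_1$ as they leave $\overline{C_1C_2}$. In the same way, $u$ is non-increasing along arcs centered at $C_2$ as they leave $\overline{C_1C_2}$. Each of these two families of arcs covers $D$, because the angle at $C_3$ is obtuse.

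Take a zero of $u$ on $\overline{C_1C_2}$, at distance $s$ from $C_1$. Then $u\ge0$ in $D\cap\{r<s\}$, so $s\le a_0$ by (12). Also $u\le0$ at all points of $D$ at distance less than $c-s$ from $C_2$. The strong maximum principle makes this inequality strict. Hence $d(C_2,Z)\ge c-a_0$.

The right isosceles triangle with unit legs has second eigenvalue $\pi^2$. Let $T$ be the linear map sending its legs to $C_1-C_3$ and $C_2-C_3$. A change of variables gives $1=\mu_2\ge\pi^2/\|T\|^2$. Bounding the top eigenvalue of $T^*T$ by its largest absolute row sum, we get
$$\pi^2\le\|T\|^2\le L^2+|(C_1-C_3)\cdot(C_2-C_3)|\le c^2-l^2 .$$
Finally, $(c-\kappa l)^2=(1-\kappa^2)(c^2-l^2)+(\kappa c-l)^2$. Therefore $c-\kappa l\ge\pi\sqrt{1-\kappa^2}=2.44\ldots>a_0$, and (ii) follows.

(iii) Choose coordinates in which $C_1=(-p,0)$, $C_2=(q,0)$ and $C_3=(0,h)$, with $h>0$. Then $p>q>0$ and $pq>h^2$. Let $Q$ be the rhombus $\{|x|/q+|y|/h<1\}$. We first show that
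$$\mu_2(D)<\mu_2(Q).\tag{16}$$

Suppose that $q>h$. By (G), the second eigenfunction of $Q$ is odd in $x$, and its square is even in $y$. Its restriction to $D\cap\{x>0\}$ vanishes on the altitude and has Rayleigh quotient $\mu_2(Q)$. Reflect this restriction and stretch it horizontally onto $D\cap\{x<0\}$. Since $p>q$, the new function has a smaller quotient, and (∗) gives (16).

Suppose that $q\le h$. Then $Q$ is a horizontal contraction of a square with side $h\sqrt2$, so $\mu_2(Q)\ge\pi^2/(2h^2)$. Contracting $D$ horizontally by the factor $h/\sqrt{pq}<1$ produces a right triangle with altitude $h$. Let $l_1,l_2$ be its legs, and let $\xi_1,\xi_2$ be coordinates along them, measured from the right angle. On this triangle, $\cos(\pi\xi_1/l_1)-\cos(\pi\xi_2/l_2)$ has mean zero and Rayleigh quotient
$$\tfrac12\pi^2\big(l_1^{-2}+l_2^{-2}\big)=\pi^2/(2h^2).$$
Stretching back to $D$ strictly lowers the quotient, and (16) follows again.

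Now define on $\overline Q$
$$W(x,y)=u(x,|y|)+u(-x,|y|).$$
This function is even in both variables, belongs to $H^2(Q)$, and solves $\Delta W+W=0$. On the side $\overline{C_2C_3}$, its outer normal derivative is
$$\partial_\nu W(x,y)=-\nabla u(-x,y)\cdot(\sin\beta,-\cos\beta).$$
The vector $(\sin\beta,-\cos\beta)$ has inner products $\sin(\beta-\alpha)>0$ and $\sin2\beta>0$ with the unit vectors along $C_3-C_1$ and $C_2-C_3$. By (G) and symmetry, $\partial_\nu W\ge0$ on all of $\partial Q$.

By Green's formula, the restriction of $W$ to any component of $Q\cap\{W<0\}$ has Rayleigh quotient at most $1$. By (16), $\mu_2(Q)>1$. So (∗), applied in $Q$, shows that $Q\cap\{W<0\}$ is connected. By (E), this set contains $(0,y_0)$ and $(0,-y_0)$ for all $y_0<h$ close to $h$. Join these two points by a path on which $W<0$. The path and its mirror image in the vertical axis form a closed curve on which $W<0$.

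Consider a point $(0,y)$ with $|y|<y_0$ which is not on this curve. The curve has odd winding number around it. So the point lies in a bounded component $O$ of the complement of the curve, and $\overline O\subset Q$. If $W$ were positive somewhere in $O$, then $W_+\mathbf 1_O$ would have Rayleigh quotient $1$. Together with $W_-$, this would contradict (∗) and (16). So $W\le0$ in $O$, and $W<0$ there by the strong maximum principle.

Letting $y_0\uparrow h$ and using (E), we find that $u(0,y)=\frac12W(0,y)<0$ for $0\le y\le h$. By (G), $\partial_xu\le0$. Hence $u<0$ on $\overline D\cap\{x\ge0\}$, which proves (iii). ∎
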